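\documentclass[a4paper, 11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\newtheorem{definition}[lemma]{{\sc Definition}}
\newtheorem{example}[lemma]{{\sc Example}}
\numberwithin{equation}{section}

\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CB{{\mathcal B}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CI{{\mathcal I}}
\def\CJ{{\mathcal J}}
\def\Bi{{\boldsymbol{i}}}
\def\Bj{{\boldsymbol{j}}}
\def\Bn{{\boldsymbol{n}}}
\def\Bu{{\boldsymbol{u}}}
\def\cb{{\rm cb}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\wt}{wt}

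\begin{document}
\title[Uniformly bounded modules]
{Uniformly bounded modules over quantized coordinate algebras and the similarity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42, 46L67, 46H25}
\begin{abstract}
By a theorem of Day and Dixmier, uniformly bounded representations of amenable groups are unitarizable.
For amenable quantum groups this is false in general.
We determine which uniformly bounded representations are unitarizable for the discrete dual of the $q$-deformation of any simply connected compact semisimple Lie group:
it is necessary and sufficient that one explicit operator for each simple root be power bounded.
For the proof we show that every Banach module over the quantized coordinate algebra has a finite filtration by completions of Soibelman's modules with operator parameters.
This also describes the topologically irreducible Banach modules in all types.
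\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $K$ be a simply connected compact semisimple Lie group, and fix $0<q<1$.
The quantized coordinate algebra $A=\BC_q[K]$ is a Hopf $*$-algebra, which plays the role of the group algebra of an amenable discrete quantum group $\widehat{K}_q$.
Its irreducible $*$-representations were classified by Soibelman \cite{S}.
We consider actions of $A$ on a Hilbert space $X$ by bounded operators which need not respect the involution.
Such a module is called unitarizable if it becomes a $*$-representation for an equivalent inner product.
The similarity problem asks which modules are unitarizable.

There is an obvious necessary condition.
Each finite-dimensional unitary module $V$ over the quantized enveloping algebra gives a unitary matrix $\Bu_V\in A\otimes\End(V)$.
If $X$ is unitarizable, then
\begin{equation}\label{eq:ub}
\|X\|_\cb=\sup_V\|\Bu_V\|_{X\otimes V}
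\end{equation}
is finite.
We call $X$ uniformly bounded when this is the case.
It means that $X$ is a completely bounded representation of $L^1(\widehat{K}_q)$, the Fourier algebra of $K_q$.

Let us review what is known.
For amenable groups the corresponding condition is sufficient, by Sz.-Nagy \cite{SN}, Day \cite{Da} and Dixmier \cite{Di}.
The problem for quantum groups was taken up by Brannan, Samei \cite{BS} and Brannan, Daws, Samei \cite{BDS}.
In our situation the criterion of \cite{BDS} says that a uniformly bounded module is unitarizable if and only if all the inverse matrices $\Bu_V^{-1}$ are uniformly bounded as well.
Brannan and Youn \cite{BY} proved that this second condition is superfluous for amenable discrete quantum groups of Kac type, and that it is not superfluous for the compact quantum groups $K_q$.
Neither result applies to $\widehat{K}_q$, which is discrete and not of Kac type.
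Non-unitarizable representations of compact and discrete quantum groups are also the subject of a recent preprint of Khosravi and Youn \cite{KY}.

Bounded modules over $A$ have been studied from the side of ideal theory too.
Lee and Voigt \cite{LV} determined which primitive ideals of $A$ are kernels of topologically irreducible representations on Hilbert spaces.
For $K=SU(2)$, Lee \cite{L} classified the topologically irreducible representations themselves, on arbitrary Banach spaces.

Our main result solves the similarity problem for $\widehat{K}_q$ in terms of finitely many operators.
For a simple root $\alpha_i$ let $\varpi_i$ be the fundamental weight, and let $b_i\in A$ be the quantum minor attached to the pair of weights $(s_i\varpi_i,\varpi_i)$.
We prove in Theorem \ref{thm:main} that a uniformly bounded module $X$ satisfies
\begin{equation}\label{eq:main}
X\text{ is unitarizable}
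\quad\Longleftrightarrow\quad
\sup_{n\geq0}\|(b_i^*)^n\|_X<\infty\ \text{ for every }i.
\end{equation}
Other choices of $b_i$ are allowed.
For $K=SU(N)$ one can take the $N-1$ entries just below the diagonal of the fundamental matrix.
Thus the condition of \cite{BDS}, which involves infinitely many matrices of unbounded size, is replaced by the power boundedness of $\operatorname{rank}K$ operators.
None of these operators can be omitted, and a bound on their spectral radii is not enough.

The proof has three parts.
First, every Banach module over $A$ has a finite filtration whose subquotients are completions of modules $\CF_w(\theta)$ (Theorem \ref{thm:filtration}).
Here $\CF_w$ is Soibelman's module for an element $w$ of the Weyl group, and $\theta$ is a representation of the weight lattice on a Banach space.
As a consequence we obtain, for all $K$, a description of the topologically irreducible Banach modules like the one given in \cite{L} for $SU(2)$.
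Second, the right side of \eqref{eq:main} forces each $\theta$ to be bounded.
This is shown by induction on the length of $w$, removing a letter from either end of a reduced word.
Third, when $\theta$ is bounded, the norm of a uniformly bounded completion of $\CF_w(\theta)$ is equivalent to a unitary one.

Finally we consider characters $\theta$.
We show that those for which $\CF_w(\theta)$ has a uniformly bounded completion are governed by the zonotope spanned by the inversions of $w$ (Theorem \ref{thm:zonotope}).
This last description is exact for $SU(2)$, but in higher rank it leaves a part of the boundary of the zonotope undecided.
We have not compared our examples with those of \cite{KY}, and we claim no priority for the mere existence of non-unitarizable modules.

\subsection{}
We set $\BN=\{0,1,2,\dots\}$, and $x_-=\max(0,-x)$ for $x\in\BR$.
The sign $\doteq$ stands for equality up to a scalar of absolute value one.
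Algebras and modules are unital.
A Banach (resp.\ Hilbert) module is an $A$-module on a Banach (resp.\ Hilbert) space on which every element of $A$ acts by a bounded operator.
A Hilbert module is unitary if it is a $*$-representation.
For $f\in A$ the symbol $f^*$ always refers to the involution of $A$.
On a non-unitary module, $f^*$ need not act as the adjoint of $f$.

\section{Quantized coordinate algebras}
\subsection{}
Let $\{\alpha_i\}_{i\in I}$ be the simple roots, $W=\langle s_i\mid i\in I\rangle$ the Weyl group, $P$ the weight lattice, and $P^+$ the set of dominant weights.
Put $P_\BR=P\otimes\BR$, $Q^+=\sum_i\BN\alpha_i$ and $\rho=\sum_i\varpi_i$.
We write $\mu\leq\nu$ if $\nu-\mu\in Q^+$.
The invariant inner product is normalized by $(\alpha,\alpha)=2$ for the short roots of each simple factor.
Then $(\rho,\gamma)$ is a positive integer for $\gamma\in Q^+\setminus\{0\}$.
Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

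Let $U$ be the quantized enveloping algebra, with generators $E_i$, $F_i$, $k_i^{\pm1}$.
We follow the conventions of \cite{NT}, so that
\[
\Delta(E_i)=E_i\otimes1+k_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes k_i^{-1}+1\otimes F_i,
\]
and $E_i^*=F_ik_i$, $k_i^*=k_i$.
Let $U^+$, $U^-$ be the subalgebras generated by all $E_i$ and by all $F_i$ respectively, and let $U(i)$ be generated by $E_i$, $F_i$, $k_i^{\pm1}$.

The letter $V$ denotes a finite-dimensional unitary $U$-module of type one, and $V(\lambda)$ the irreducible one with highest weight $\lambda\in P^+$.
For $\mu\in W\lambda$ we fix a unit vector $v_\mu\in V(\lambda)$ of weight $\mu$.
It spans its weight space.
Every weight $\mu$ of $V(\lambda)$ satisfies $(\mu,\mu)\leq(\lambda,\lambda)$, with equality only for $\mu\in W\lambda$.

\subsection{}
For $u,v\in V$ let $c_{u,v}$ be the functional $x\mapsto\langle xv,u\rangle$ on $U$.
These functionals span $A$.
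If $\{u_r\}$ is an orthonormal basis of $V$, then
\[
c_{u,v}c_{u',v'}=c_{u\otimes u',v\otimes v'},\qquad
\Delta(c_{u,v})=\sum_rc_{u,u_r}\otimes c_{u_r,v},
\]
and the matrix $\Bu_V=(c_{u_r,u_s})_{r,s}$ is unitary.
Let $A_{\mu,\nu}$ be the span of the $c_{u,v}$ with $\wt u=\mu$ and $\wt v=\nu$.
This is a $P\times P$-grading of $A$, and $A_{\mu,\nu}^*=A_{-\mu,-\nu}$.
For $\mu'\in W\mu$ we abbreviate $c_{\mu',\mu}=c_{v_{\mu'},v_\mu}$.

For $K=SU(2)$ the matrix of the two-dimensional module is
\begin{equation}\label{eq:su2}
\begin{pmatrix}a&-qb^*\\ b&a^*\end{pmatrix},
\end{equation}
where the highest weight vector comes first.
In general, restriction to $U(i)$ is a Hopf $*$-algebra homomorphism $r_i:A\to\BC_{q_i}[SU(2)]$.
The vector $v_\mu$ is a highest or a lowest weight vector for $U(i)$.
So, with $n=|(\mu,\alpha_i^\vee)|$, we have
\begin{equation}\label{eq:restr}
\begin{aligned}
r_i(c_{\mu,\mu})&=a^n,& r_i(c_{s_i\mu,\mu})&\doteq b^n&&\text{if }(\mu,\alpha_i)\geq0,\\
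r_i(c_{\mu,\mu})&=(a^*)^n,& r_i(c_{s_i\mu,\mu})&\doteq (q_ib^*)^n&&\text{if }(\mu,\alpha_i)\leq0.
\end{aligned}
\end{equation}

\subsection{}
Let $A^+$ be the span of the $c_{u,v_\lambda}$ with $\lambda\in P^+$, $u\in V(\lambda)$.
The next facts are standard; see \cite[Chapter 9]{J} or \cite[Chapter 3]{KS}.

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(i)] $A$ is spanned by $(A^+)^*A^+$.
\item[(ii)] Let $u\in V(\lambda)$ be a weight vector and $f\in A_{\mu,\nu}$.
Then
\[
c_{u,v_\lambda}f\equiv q^{(\wt u,\mu)-(\lambda,\nu)}f\,c_{u,v_\lambda}
\]
modulo the two-sided ideal generated by the $c_{u',v_\lambda}$ with $\wt u'<\wt u$.
\end{itemize}
\end{proposition}

From now on $u_1,\dots,u_m$ is an orthonormal basis of $V(\rho)$ with weights $\mu_1,\dots,\mu_m$, numbered so that $\mu_j<\mu_k$ implies $j<k$.
Put $c_k=c_{u_k,v_\rho}$.
Then
\begin{equation}\label{eq:one}
\sum_{k=1}^mc_k^*c_k=1.
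\end{equation}
For $f\in A_{\mu,\nu}$ put $\kappa_k(f)=(\mu_k,\mu)-(\rho,\nu)$.
Proposition \ref{prop:basic}(ii) and its image under the involution give
\begin{equation}\label{eq:comm}
\begin{aligned}
c_kf&\equiv q^{\kappa_k(f)}fc_k&&\mod (c_1,\dots,c_{k-1}),\\
c_k^*f&\equiv q^{\kappa_k(f)}fc_k^*&&\mod (c_1^*,\dots,c_{k-1}^*).
\end{aligned}
\end{equation}
Let $\CJ_k$ be the two-sided ideal generated by the $c_j$ and $c_j^*$ with $j<k$.
We have $\CJ_1=0$ and $\CJ_{m+1}=A$.

For $w\in W$ there is exactly one $k$ with $\mu_k=w\rho$, and we set
\[
\CJ_w=\CJ_k,\qquad \kappa_w=\kappa_k,\qquad z_w=c_k^*c_k.
\]
The elements $c_k$ and $c_k^*$ commute modulo $\CJ_w$.
For homogeneous $f$ we have
\begin{equation}\label{eq:z}
z_wf\equiv q^{2\kappa_w(f)}fz_w\mod\CJ_w.
\end{equation}
If $u\in V(\lambda)$ has weight $\mu$, then $\kappa_w(c_{u,v_\lambda})=(\rho,w^{-1}\mu-\lambda)$.
Therefore
\begin{equation}\label{eq:neg}
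\kappa_w(c_{u,v_\lambda})\text{ is a negative integer unless }\wt u=w\lambda.
\end{equation}

\subsection{}
Let $X$ be a uniformly bounded Hilbert module, and put $C=\|X\|_\cb$.
Let $v\in V$ be a unit vector and let $\{v_r\}$ be an orthonormal family in $V$.
Looking at a column and at a row of $\Bu_V$ we get
\begin{equation}\label{eq:rowcol}
\sum_r\|c_{v_r,v}\xi\|^2\leq C^2\|\xi\|^2,\qquad
\Big\|\sum_rc_{v,v_r}\xi_r\Big\|^2\leq C^2\sum_r\|\xi_r\|^2
\end{equation}
for $\xi,\xi_r\in X$.
For unit vectors $u,v\in V$ the element $c_{u,v}$ is power bounded on $X$, because $c_{u,v}^n=c_{u^{\otimes n},v^{\otimes n}}$.
Closed submodules and quotients of $X$ are uniformly bounded with the same constant.
We also have $\|X\otimes X'\|_\cb\leq\|X\|_\cb\|X'\|_\cb$.

The compact quantum group $K_q$ is coamenable \cite{Ba}, so $\widehat{K}_q$ is amenable \cite{BT}.
Averaging with an invariant mean gives the following.

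\begin{proposition}[{\cite[Section 5]{BDS}}]\label{prop:BDS}
A uniformly bounded Hilbert module $X$ with $\sup_V\|\Bu_V^{-1}\|_{X\otimes V}<\infty$ is unitarizable.
\end{proposition}

\section{Soibelman's modules}
\subsection{}
For $i\in I$ let $H_i$ be $\ell^2(\BN)$, with its standard basis $\{e_n\}$.
We let $A$ act on it through $r_i$ and
\begin{equation}\label{eq:osc}
ae_n=(1-q_i^{2n})^{1/2}e_{n-1},\qquad be_n=q_i^ne_n.
\end{equation}
This is a unitary module.
Note that $(a^*)^Ne_0=\sigma_Ne_N$ and $a^Ne_N=\sigma_Ne_0$, where
\begin{equation}\label{eq:sigma}
\sigma_N^2=\prod_{n=1}^N(1-q_i^{2n})\geq\prod_{n=1}^\infty(1-q^{2n})>0.
\end{equation}

Let $\Bi=(i_1,\dots,i_l)$ be a reduced word of $w\in W$.
The roots
\[
\beta_k=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}\qquad(1\leq k\leq l)
\]
are distinct.
They are the inversions of $w$, that is, the positive roots which $w$ makes negative.
Soibelman \cite{S} proved that the unitary module $H_\Bi=H_{i_1}\otimes\cdots\otimes H_{i_l}$ is irreducible.
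For $l=0$ it is $\BC$, with $A$ acting by the counit $\varepsilon$.

For $\Bn\in\BN^l$ put $e_\Bn=e_{n_1}\otimes\cdots\otimes e_{n_l}$.
Let $\CF_\Bi[\gamma]$ be the finite-dimensional span of the $e_\Bn$ with $\sum_kn_k\beta_k=\gamma$, and let $\CF_\Bi=\bigoplus_{\gamma\in Q^+}\CF_\Bi[\gamma]$.
It is a dense submodule of $H_\Bi$.
We write $\Omega=e_0\otimes\cdots\otimes e_0$, and $p_0$ for the orthogonal projection onto $\CF_\Bi[0]=\BC\Omega$.

The following computation goes back to \cite{S}; see also \cite[Section 2]{NT}.

\begin{lemma}\label{lem:extremal}
Let $u$ be a weight vector.
\begin{itemize}
\item[(i)] For $\lambda\in P^+$ the element $c_{u,v_\lambda}$ kills $H_\Bi$ unless $\wt u\geq w\lambda$.
The element $c_{v_{-\rho},u}$ kills $H_\Bi$ unless $\wt u\leq-w^{-1}\rho$.
\item[(ii)] Let $\mu\in P^+$ or $\mu=-w^{-1}\rho$.
Up to a constant of absolute value one, $c_{w\mu,\mu}$ acts on $\CF_\Bi[\gamma]$ as $q^{(\mu,\gamma)}$.
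\end{itemize}
\end{lemma}
\begin{proof}
On $H_i\otimes V$ the operators $\Bu_V^{\pm1}$ preserve $H_i\otimes V'$ for every $U(i)$-submodule $V'$ of $V$.
Hence $\Bu_V(H_\Bi\otimes v_\lambda)$ and $\Bu_V^{-1}(H_\Bi\otimes v_{-\rho})$ lie in the tensor products of $H_\Bi$ with the Demazure modules
\[
U(i_1)\cdots U(i_l)v_\lambda=U^+v_{w\lambda},\qquad
U(i_l)\cdots U(i_1)v_{-\rho}=U^-v_{-w^{-1}\rho}
\]
respectively.
This proves (i).

Let $\mu\in P^+$ and $w=s_{i_1}w'$.
Consider $\Delta(c_{w\mu,\mu})=\sum_uc_{v_{w\mu},u}\otimes c_{u,v_\mu}$ on $H_{i_1}\otimes H_{(i_2,\dots,i_l)}$.
Only vectors $u\in U(i_1)v_{w\mu}$ contribute, and their weights are $\leq w'\mu$.
By (i) for $w'$, only $u=v_{w'\mu}$ remains.
By \eqref{eq:restr} and induction, $c_{w\mu,\mu}$ acts as
$b^{(\mu,\beta_1^\vee)}\otimes\cdots\otimes b^{(\mu,\beta_l^\vee)}$
up to a constant of absolute value one.
For $\mu=-w^{-1}\rho$ we obtain the same formula by splitting off the last factor and using the second half of (i).
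\end{proof}

For $\lambda\in P^+$ let $x_\lambda\doteq c_{w\lambda,\lambda}$ be normalized by $x_\lambda\Omega=\Omega$.
The weight $w(\lambda+\lambda')$ has multiplicity one in $V(\lambda)\otimes V(\lambda')$, so
\begin{equation}\label{eq:xmult}
x_\lambda x_{\lambda'}=x_{\lambda+\lambda'}.
\end{equation}
By Lemma \ref{lem:extremal} we have $\CJ_wH_\Bi=0$, and $z_w$ acts on $\CF_\Bi[\gamma]$ as $q^{2(\rho,\gamma)}$.
Applying Proposition \ref{prop:basic}(ii) to the $x_\lambda$, we get
\begin{equation}\label{eq:grading}
A_{\mu,\nu}\,\CF_\Bi[\gamma]\subset\CF_\Bi[\gamma+w^{-1}\mu-\nu].
\end{equation}
A non-zero submodule of $\CF_\Bi$ is dense in $H_\Bi$, and it is the sum of its intersections with the finite-dimensional eigenspaces of $z_w$.
Hence $\CF_\Bi$ is a simple module.

\begin{lemma}\label{lem:vacuum}
Let $\mu\in P$.
\begin{itemize}
\item[(i)] We have $c_{w\mu,\mu}\Omega\doteq q^{\sum_k(\mu,\beta_k)_-}\Omega$.
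\item[(ii)] Suppose that $(\mu,\beta_k)\geq0$ for all $k$.
Then $c_{u,v_\mu}\Omega=0$ for $u\perp v_{w\mu}$, and $c_{v_{w\mu},u}^*\Omega=0$ for $u\perp v_\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Define $T_i\in\End(V)$ by $\langle T_iv,u\rangle=\langle c_{u,v}e_0,e_0\rangle$, the right side being computed in $H_i$.
By \eqref{eq:grading} for $s_i$, it sends the weight $\mu$ to the weight $s_i\mu$.
Hence $T_iv_\mu\doteq q^{(\mu,\alpha_i)_-}v_{s_i\mu}$ by \eqref{eq:restr}.
In $H_\Bi$ we have $\langle c_{u,v}\Omega,\Omega\rangle=\langle T_{i_1}\cdots T_{i_l}v,u\rangle$.
Together with \eqref{eq:grading} this gives (i).
In the situation of (ii) we conclude that the unitary operator $\Bu_V$ sends $\Omega\otimes v_\mu$ to a multiple of $\Omega\otimes v_{w\mu}$.
Both assertions of (ii) follow.
\end{proof}

\subsection{}
Let $L_1,\dots,L_m$ be one of the two families
\begin{equation}\label{eq:families}
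L_j=c_{u_j,v_\rho},\qquad\text{or}\qquad L_j=c_{v_{-\rho},u_j}^*.
\end{equation}
For $\Bj=(j_1,\dots,j_n)\in\{1,\dots,m\}^n$ put $L_\Bj=L_{j_1}\cdots L_{j_n}$.
Define an operator on $H_\Bi$ by
\[
G_n=\sum_{\Bj\in\{1,\dots,m\}^n}L_\Bj^*\,p_0\,L_\Bj.
\]
Since $\sum_jL_j^*L_j=1$, we have $0\leq G_n\leq1$.
By \eqref{eq:grading}, $G_n$ preserves each $\CF_\Bi[\gamma]$.

\begin{lemma}\label{lem:absorb}
For both families, $G_n$ converges to the identity on each $\CF_\Bi[\gamma]$.
\end{lemma}
\begin{proof}
Call $(\rho,\gamma)$ the level of $\CF_\Bi[\gamma]$.
By Lemma \ref{lem:extremal} and \eqref{eq:grading}, one member $L_{j_0}$ of the family is diagonal and has norm at most $q$ on $\Omega^\perp$, and the other members lower the level by at least one.
Here we use that $(\rho,\beta_k)$ and $(-w^{-1}\rho,\beta_k)$ are positive integers.
In particular $(1-p_0)L_j=(1-p_0)L_j(1-p_0)$ for all $j$.

Let $\xi$ be a unit vector of level $d$.
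Then $L_\Bj\xi=0$ unless at most $d$ letters of $\Bj$ differ from $j_0$.
There are $O(n^d)$ such words, and for each of them $\|(1-p_0)L_\Bj\xi\|\leq q^{n-d}$.
Hence $\langle(1-G_n)\xi,\xi\rangle=\sum_\Bj\|(1-p_0)L_\Bj\xi\|^2$ tends to zero.
\end{proof}

\subsection{}
Modulo compact operators, the action of $A$ on $H_i$ factors through the functions on the maximal torus (see \cite{NT}).
We need a quantitative form of this fact.

\begin{lemma}\label{lem:deep}
Let $H$ be a unitary module, $i\in I$ and $h\in A_{\mu,\nu}$.
As $N\to\infty$ we have
\begin{align*}
h(e_N\otimes\xi)&=e_{N-(\mu,\alpha_i^\vee)}\otimes h\xi+O(q^N)&&\text{in }H_i\otimes H,\\
h(\xi\otimes e_N)&=h\xi\otimes e_{N-(\nu,\alpha_i^\vee)}+O(q^N)&&\text{in }H\otimes H_i,
\end{align*}
uniformly for $\xi$ in the unit ball of $H$.
\end{lemma}
\begin{proof}
For $f\in A_{\mu',\nu'}$ we have $fe_N=\varepsilon(f)e_{N-(\mu',\alpha_i^\vee)}+O(q^N)$ in $H_i$.
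Indeed, by \eqref{eq:osc} this holds for the four entries of \eqref{eq:su2}, and hence for their products.
Moreover $\varepsilon(f)=0$ unless $\mu'=\nu'$.
It remains to use $\Delta(h)\in\sum_{\mu'}A_{\mu,\mu'}\otimes A_{\mu',\nu}$ and the counit axiom.
\end{proof}

\section{Banach modules}
\subsection{}
We choose a reduced word $\Bi$ for each $w\in W$, and write $H_w=H_\Bi$, $\CF_w=\CF_\Bi$.

\begin{proposition}\label{prop:spectrum}
Let $X$ be a Banach module with $\CJ_wX=0$.
\begin{itemize}
\item[(i)] The spectrum of $z_w$ on $X$ lies in $\{0\}\cup\{q^{2n}\mid n\in\BN\}$.
It contains $1$ unless $z_w$ is quasinilpotent.
\item[(ii)] The Riesz projection $p$ of $z_w$ at $1$ satisfies $z_wp=p$.
Thus $pX=\Ker(z_w-1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mu_k=w\rho$.
By \eqref{eq:z} and \eqref{eq:neg}, for $j\neq k$ there is an integer $n_j\geq1$ such that $z_wc_j=q^{-2n_j}c_jz_w$ on $X$.

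Let $s\neq0,1$ be an approximate eigenvalue of $z_w$.
Take unit vectors $\xi_n$ with $(z_w-s)\xi_n\to0$.
By \eqref{eq:one} there is $j\neq k$ such that $c_j\xi_n$ does not tend to zero.
Then $q^{-2n_j}s$ is also an approximate eigenvalue.
Since the spectrum is bounded, repeating this step must lead to the value $1$.
So the non-zero approximate eigenvalues are of the form $q^{2n}$, and $1$ is among them if there are any.
The approximate eigenvalues include the boundary of the spectrum, and a compact subset of $\BC$ with countable boundary equals its boundary.
This proves (i).

On $pX$ the operator $z_w$ has spectrum in $\{1\}$.
For $j\neq k$ and $y\in pX$ we therefore have
\[
c_jy=(q^{2n_j}z_w)^nc_j(z_w|_{pX})^{-n}y\longrightarrow0\qquad(n\to\infty).
\]
So $c_jy=0$, and $z_wy=y$ by \eqref{eq:one}.
\end{proof}

Let $\theta$ be a representation of the group $P$ on a vector space $Y$.
We make $\CF_w(\theta)=\CF_w\otimes Y$ an $A$-module by
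\[
f(\xi\otimes y)=f\xi\otimes\theta(\nu)y\qquad(f\in A_{\mu,\nu}).
\]
It is generated by $\Omega\otimes Y$.
If $\theta$ is a unitary representation on a Hilbert space, the same formula defines a unitary module $H_w\otimes Y$.
The next result is Soibelman's highest weight argument \cite{S}, carried out with operator parameters.

\begin{proposition}\label{prop:embed}
Let $X$ be a Banach module with $\CJ_wX=0$, and let $Y=\Ker(z_w-1)$.
\begin{itemize}
\item[(i)] There is a representation $\theta$ of $P$ on $Y$ such that $x_\lambda$ and $x_\lambda^*$ act on $Y$ as $\theta(\lambda)$ and $\theta(-\lambda)$ for $\lambda\in P^+$.
\item[(ii)] There is an isomorphism $\iota:\CF_w(\theta)\to AY$ of $A$-modules with $\iota(\Omega\otimes y)=y$.
It satisfies $p\iota=\iota(p_0\otimes1)$.
\item[(iii)] Every non-zero submodule of $AY$ contains a non-zero vector of $Y$.
\end{itemize}
\end{proposition}
\begin{proof}
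By \eqref{eq:z} the elements $x_\lambda$ and $x_\lambda^*$ preserve $Y$.
By \eqref{eq:neg} and Proposition \ref{prop:spectrum}(i), $c_{u,v_\lambda}$ kills $Y$ when $\wt u\neq w\lambda$.
The unitarity of $\Bu_{V(\lambda)}$ now gives $x_\lambda^*x_\lambda=1$ on $Y$.
Since $x_\rho$ and $x_\rho^*$ commute on $X$, the element $x_\rho$ is invertible on $Y$.
By \eqref{eq:xmult} so is every $x_\lambda$, and (i) follows.

In $\CF_w(\theta)\oplus X$ consider $Y'=\{(\Omega\otimes y,y)\mid y\in Y\}$ and $M=AY'$.
The space $Y'$ is stable under $A^+$ and under the $x_\lambda^*$.
By Proposition \ref{prop:basic}(i) we have $M=(A^+)^*Y'$.
So \eqref{eq:z} and \eqref{eq:neg} show that $M$ is the direct sum of $Y'$ and of eigenspaces of $z_w$ with eigenvalues $q^{2n}$, $n\geq1$.

Take a non-zero submodule of $M$, and in it an eigenvector $\xi$ of $z_w$ with the largest possible eigenvalue.
Then $c_j\xi=0$ whenever $\mu_j\neq w\rho$.
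Hence $z_w\xi=\xi$ by \eqref{eq:one}, that is, $\xi\in Y'$.
It follows that both projections $M\to\CF_w(\theta)$ and $M\to AY$ are injective.
They are clearly surjective.
This gives $\iota$ and proves (iii).
The formula for $p\iota$ holds because $\iota$ commutes with $z_w$.
\end{proof}

\begin{definition}
A Banach module $X$ is standard of type $w$ if $\CJ_wX=0$ and $A\Ker(z_w-1)$ is dense in $X$.
The representation $\theta$ of Proposition \ref{prop:embed} is called its parameter.
\end{definition}

A standard module is thus a completion of $\CF_w(\theta)$.

\subsection{}
The aim of this subsection is the following structure theorem.

\begin{theorem}\label{thm:filtration}
Every Banach module $X$ has a finite chain of closed submodules
$0=X_0\subset X_1\subset\dots\subset X_s=X$
such that each $X_j/X_{j-1}$ is standard.
\end{theorem}

By a graded completion of $A$ we mean a Banach algebra $\CB$ with a homomorphism $A\to\CB$, such that $\CB$ is the $\ell^1$-direct sum of the closures $\CB_{\mu,\nu}$ of the images of the $A_{\mu,\nu}$.
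We use the same letters for elements of $A$ and their images.
The compact group dual to $P\times P$ acts continuously on $\CB$ by isometric automorphisms.
A closed ideal which is stable under this action is graded, and the quotient by it is again a graded completion.
This applies to the Jacobson radical $\Rad\CB$, and to closed ideals generated by homogeneous elements.

We call a homogeneous element $g\in\CB$ $q$-central if $gf=q^{\kappa(f)}fg$ for all homogeneous $f\in\CB$, where $\kappa(f)\in\BR$ depends additively on the degree of $f$.

\begin{lemma}\label{lem:radical}
A $q$-central quasinilpotent element $g$ of a graded completion $\CB$ lies in $\Rad\CB$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_n$ be homogeneous, and put $t_j=\kappa(f_1)+\dots+\kappa(f_j)$.
Choose $r$ such that $t_r$ is maximal.
Collecting all the factors $g$ just after $f_r$, we get
\[
f_1gf_2g\cdots f_ng=q^{\sum_j(t_r-t_j)}f_1\cdots f_r\,g^nf_{r+1}\cdots f_n.
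\]
The norm of this element is at most $\|f_1\|\cdots\|f_n\|\|g^n\|$.
Since $\CB$ is an $\ell^1$-sum, we obtain $\|(fg)^n\|\leq\|f\|^n\|g^n\|$ for every $f\in\CB$.
So the left ideal $\CB g$ consists of quasinilpotent elements.
\end{proof}

For a non-zero graded completion $\CB$ let $k(\CB)$ be the largest $k$ such that $\CJ_k$ is mapped into $\Rad\CB$.
We have $1\leq k(\CB)\leq m$.

\begin{lemma}\label{lem:top}
Let $k=k(\CB)$.
Then $\mu_k=w\rho$ for some $w\in W$, and $1$ is an isolated point of the spectrum of $z_w$ in $\CB$.
\end{lemma}
\begin{proof}
Spectra do not change modulo the radical, so we may assume $\Rad\CB=0$.
Then $c_k$ and $c_k^*$ are $q$-central by \eqref{eq:comm}, and one of them is non-zero.

Suppose that $c_k\neq0$.
We have $c_k=\sum_jc_j^*c_jc_k$, and $c_jc_k$ is a multiple of $c_kc_j$.
So there is a smallest $j$ with $g=c_j^*c_k\neq0$.
For $j'<j$ we have $c_{j'}^*Ac_k=0$.
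Hence $g$ is $q$-central by \eqref{eq:comm}, and it is not quasinilpotent by Lemma \ref{lem:radical}.
On the other hand
\[
c_kc_j^*=q^{(\rho,\rho)-(\mu_k,\mu_j)}c_j^*c_k,
\]
and $c_kc_j^*$, $c_j^*c_k$ have the same spectral radius.
Thus $(\mu_k,\mu_j)=(\rho,\rho)$.
This forces $\mu_k=\mu_j=w\rho$ for some $w$, so $j=k$ and $g=z_w$.
If instead $c_k^*\neq0$, we argue in the same way with the smallest $j$ such that $c_k^*c_j\neq0$.

In both cases $z_w$ is not quasinilpotent.
Now apply Proposition \ref{prop:spectrum} to $\CB$, regarded as a left module.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $k=k(\CB)$.
Then some power of $\CJ_k$ is mapped to zero in $\CB$.
\end{lemma}
\begin{proof}
We use descending induction on $k$.
Let $w$ be as in Lemma \ref{lem:top}, and let $p\in\CB_{0,0}$ be the Riesz idempotent of $z_w$ at $1$.
Let $\CI$ be the closed ideal generated by $p$.
In $\CB/\CI$ the element $z_w-1$ is invertible, and the image of $\CJ_k$ lies in the radical.
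By Lemma \ref{lem:top}, either $\CB/\CI=0$ or $k(\CB/\CI)>k$.
In both cases there is $N$ such that $\CJ_k^N$ is mapped into $\CI$.

Modulo $\Rad\CB$ the elements $c_k$, $c_k^*$, $p$ commute, and $c_k^*c_kp=p$ by Proposition \ref{prop:spectrum}(ii).
Hence
\[
h=pc_kp+1-p
\]
is invertible modulo $\Rad\CB$, and so it is invertible in $\CB$.

We now show that every initial segment of the list $c_1,c_1^*,\dots,c_{k-1},c_{k-1}^*$ generates a nilpotent closed ideal.
Assume this for one segment, and pass to the quotient by the corresponding ideal.
The next member $g\in\{c_j,c_j^*\}$ of the list becomes $q$-central by \eqref{eq:comm}.
It commutes with $p$, and $gc_k=q^tc_kg$ with $t=(\mu_j,w\rho)-(\rho,\rho)<0$.
Therefore
\[
h^{-1}(g^np)h=q^{nt}g^np\qquad(n\geq1).
\]
Comparing norms, we see that $g^np=0$ once $q^{nt}>\|h\|\|h^{-1}\|$.
As $g$ is $q$-central, $g^n$ then annihilates the image of $\CI$, which contains $g^N$.
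So $g^{n+N}=0$.
A nilpotent $q$-central element generates a nilpotent closed ideal, and the assertion follows for the longer segment.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $X$ be a Banach module on which $\CJ_k$ acts nilpotently and $\CJ_{k+1}$ does not.
Then $\mu_k=w\rho$ for some $w\in W$, and $z_w$ is not quasinilpotent on $X$.
\end{lemma}
\begin{proof}
Let $\CB_{\mu,\nu}$ be the norm closure of the space of operators by which $A_{\mu,\nu}$ acts on $X$.
The external $\ell^1$-direct sum $\CB$ of these spaces is a non-zero graded completion, and it acts on $X$.
Put $k'=k(\CB)$ and $\mu_{k'}=w\rho$.
By Lemma \ref{lem:nilpotent}, $\CJ_{k'}$ acts nilpotently on $X$.
The powers of $z_w$ have the same norms on $X$ as in $\CB$.
So $z_w\in\CJ_{k'+1}$ is not quasinilpotent on $X$, by Lemma \ref{lem:top}.
Hence $k'=k$.
\end{proof}

We can now prove Theorem \ref{thm:filtration}.
We show by descending induction on $k$ that it holds for the modules on which $\CJ_k$ acts nilpotently.
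For $k=m+1$ such a module is zero, and for $k=1$ it is arbitrary.

Let $k\leq m$.
Filtering $X$ by the closed submodules $\{\xi\mid\CJ_k^n\xi=0\}$, we may assume that $\CJ_kX=0$.
By induction we may also assume that $\CJ_{k+1}$ does not act nilpotently.
Then $\mu_k=w\rho$ by Lemma \ref{lem:jump}.
Let $p$ be as in Proposition \ref{prop:spectrum}.
The closure $X_1$ of $ApX$ is standard of type $w$.
The operator $z_w-1$ is invertible on $(1-p)X$, so it is surjective on $X/X_1$.
By Proposition \ref{prop:spectrum}(ii) the Riesz projection at $1$ vanishes on $X/X_1$, and by (i) the element $z_w$ is quasinilpotent there.
Lemma \ref{lem:jump} shows that $\CJ_{k+1}$ acts nilpotently on $X/X_1$, and the induction hypothesis applies to it.
This finishes the proof of Theorem \ref{thm:filtration}.

\subsection{}
A non-zero Banach module is topologically irreducible if it has no proper non-zero closed submodule.
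The same term is used for representations of $P$.

\begin{corollary}\label{cor:irreducible}
A topologically irreducible Banach module is standard of a unique type $w$, and its parameter is topologically irreducible.
Every $w\in W$ and every topologically irreducible representation $\theta$ of $P$ by bounded operators on a Banach space occur together in this way.
\end{corollary}
\begin{proof}
Such a module $X$ is standard by Theorem \ref{thm:filtration}.
By Lemma \ref{lem:extremal}, $w\rho$ is the least of the weights $\mu_j$ with $c_jX\neq0$, so $w$ is unique.
Let $Y_1$ be a non-zero closed $\theta$-stable subspace of $Y=pX$.
Then $AY_1$ is dense in $X$ and $pAY_1\subset Y_1$.
Hence $Y_1=Y$.

Conversely, let $\theta$ act on $Y$.
Each element of $A$ acts on $\CF_w$ as a finite sum of weighted shifts with bounded weights.
So $\CF_w(\theta)$ extends to a Banach module $\ell^2(\BN^l,Y)$.
The Riesz projections of $z_w$ are norm limits of polynomials in $z_w$.
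Hence a non-zero closed submodule contains a non-zero vector of $\CF_w(\theta)$.
By Proposition \ref{prop:embed}(iii) it contains a non-zero vector of $\Omega\otimes Y$, and therefore all of $\Omega\otimes Y$.
\end{proof}

\begin{remark}
For $K=SU(2)$ this description is due to Lee \cite{L}.
The equality $\mu_k=\mu_j$ in the proof of Lemma \ref{lem:top} corresponds to the theorem of Lee and Voigt \cite{LV} that the Joseph strata $(w_+,w_-)$ with $w_+\neq w_-$ contain no kernels of bounded representations.
\end{remark}

\section{Reduction to simple roots}
\subsection{}
For each $i\in I$ fix a weight $\omega_i\in P$ with $(\omega_i,\alpha_i)>0$, for instance $\omega_i=\varpi_i$, and put
\begin{equation}\label{eq:bi}
b_i=c_{s_i\omega_i,\omega_i}.
\end{equation}
Let $\CE\subset A$ consist of the $b_i^*$ $(i\in I)$ and all the $c_{\mu',\mu}$ $(\mu\in P,\ \mu'\in W\mu)$.
These elements are homogeneous, and they act as contractions on unitary modules.

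Let $\Bi$ be a reduced word of $w$.
Suppose that $h_1,\dots,h_d\in\CE$ have total degree $(w\nu,\nu)$.
By \eqref{eq:grading} there are scalars $\eta_n$ such that
\begin{equation}\label{eq:loop}
h_1^nh_2^n\cdots h_d^n\,\Omega=\eta_n\Omega\qquad\text{in }H_\Bi.
\end{equation}
We call $(h_1,\dots,h_d)$ a loop of weight $\nu$ for $\Bi$ if $\liminf_n|\eta_n|>0$.
Repetitions among the $h_j$ are allowed.
Loops can be concatenated, so their weights form a submonoid $S_\Bi$ of $P$.

\begin{proposition}\label{prop:loops}
For every $\nu\in P$ some positive multiple of $\nu$ belongs to $S_\Bi$.
\end{proposition}
\begin{proof}
Let $C_\Bi\subset P_\BR$ be the convex cone generated by $S_\Bi$.
A lattice point of $C_\Bi$ is a non-negative rational combination of elements of $S_\Bi$, and a dense convex subset of $P_\BR$ is all of $P_\BR$.
So it is enough to prove that $\overline{C_\Bi}=P_\BR$.
We use induction on the length $l$ of $\Bi$.

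For $l=0$ the single element $c_{\nu,\nu}$ is a loop of weight $\nu$.
Let $\Bi=(i)$.
By \eqref{eq:restr}, $c_{s_i\nu,\nu}$ is a loop of weight $\nu$ if $(\nu,\alpha_i)\geq0$, and $b_i^*$ is a loop of weight $-\omega_i$.
These weights generate $P_\BR$ as a cone.

Let $l\geq2$.
The hyperplanes $\beta_1^\perp$ and $\beta_l^\perp$ are distinct, so their sum is $P_\BR$.
It suffices to show that $\overline{C_\Bi}$ contains both of them.

We begin with $\beta_1^\perp$.
Put $i=i_1$, $\Bi'=(i_2,\dots,i_l)$ and $w=s_iw'$.
Then $w'\beta_1=\alpha_i$, $H_\Bi=H_i\otimes H_{\Bi'}$ and $\Omega=e_0\otimes\Omega'$.
By induction the rays through $S_{\Bi'}\cap\beta_1^\perp$ are dense in $\beta_1^\perp$.
So let $(h_1,\dots,h_d)$ be a loop for $\Bi'$ of weight $\nu\in\beta_1^\perp$.
We have to show that $\nu\in\overline{C_\Bi}$.

Write $g_n=h_1^n\cdots h_d^n$ and $g_n\Omega'=\eta_n\Omega'$.
Let $(\mu'_j,\nu'_j)$ be the degree of $h_j$.
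Put $t=(w'\rho,\alpha_i^\vee)>0$, and choose a multiple $N$ of $t$ with $N>\sum_j|(\mu'_j,\alpha_i^\vee)|$.
Apply the $dn$ factors of $g_n$ one at a time to $e_{Nn}\otimes\Omega'$, using Lemma \ref{lem:deep} at each step.
The index of the first tensor factor always remains at least $n$.
It returns to $Nn$, because $\sum_j(\mu'_j,\alpha_i^\vee)=(w'\nu,\alpha_i^\vee)=0$.
Since the $h_j$ are contractions, the errors add up, and we obtain
\begin{equation}\label{eq:deeploop}
g_n(e_{Nn}\otimes\Omega')=\eta_n\,e_{Nn}\otimes\Omega'+O(nq^n).
\end{equation}

Next we connect $\Omega$ with $e_{Nn}\otimes\Omega'$.
Set
\[
h_+=c_{w'\rho,\rho},\qquad h_-=c_{-\rho,-w'^{-1}\rho}.
\]
Both $\rho$ and $-w'^{-1}\rho$ are positive on the inversions of $w'$.
By Lemma \ref{lem:vacuum} for $\Bi'$ and \eqref{eq:restr}, for $\xi\in H_i$ we have
\[
h_+(\xi\otimes\Omega')\doteq a^t\xi\otimes\Omega',\qquad
h_-(\xi\otimes\Omega')\doteq a^*\xi\otimes\Omega'.
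\]
Combining this with \eqref{eq:deeploop}, we get for every fixed $M\geq1$ that
\[
\big|\langle h_+^{Nn/t}g_n^Mh_-^{Nn}\Omega,\Omega\rangle\big|
=\sigma_{Nn}^2|\eta_n|^M+O(nq^n).
\]
By \eqref{eq:sigma} the lower limit of the right side is positive.

Consider the sequence made of $N/t$ copies of $h_+$, then $M$ copies of $(h_1,\dots,h_d)$, then $N$ copies of $h_-$.
Its total degree is $(w'(M\nu+\nu_0),M\nu+\nu_0)$, where
\[
\nu_0=(N/t)\rho-Nw'^{-1}\rho\in\beta_1^\perp.
\]
Since $w$ and $w'$ agree on $\beta_1^\perp$, this sequence is a loop for $\Bi$.
Thus $M\nu+\nu_0\in S_\Bi$ for all $M$.
The weight $\nu_0$ does not depend on $M$, so $\nu\in\overline{C_\Bi}$.

For $\beta_l^\perp$ we argue with adjoints.
Put $i=i_l$, $\Bi''=(i_1,\dots,i_{l-1})$ and $w=w''s_i$.
Then $\beta_l=\alpha_i$, $H_\Bi=H_{\Bi''}\otimes H_i$ and $\Omega=\Omega''\otimes e_0$.
Take a loop for $\Bi''$ of weight $\nu\in\alpha_i^\perp$, and define $g_n$, $\eta_n$, $\nu'_j$ as before.
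We have $g_n^*\Omega''=\overline{\eta}_n\Omega''$ by \eqref{eq:grading}.
For $N>\sum_j|(\nu'_j,\alpha_i^\vee)|$ the second formula of Lemma \ref{lem:deep}, applied to the $h_j^*$, gives
\[
g_n^*(\Omega''\otimes e_{Nn})=\overline{\eta}_n\,\Omega''\otimes e_{Nn}+O(nq^n).
\]
The inversions of $w''$ are $s_i\beta_1,\dots,s_i\beta_{l-1}$, and both $\rho$ and $s_i\rho$ are positive on them.
Set $h_+=c_{w''\rho,\rho}$ and $h_-=c_{w''s_i\rho,s_i\rho}$.
By Lemma \ref{lem:vacuum} and \eqref{eq:restr},
\[
h_+^*(\Omega''\otimes\xi)\doteq\Omega''\otimes a^*\xi,\qquad
h_-^*(\Omega''\otimes\xi)\doteq\Omega''\otimes a\xi.
\]
Hence
\[
\big|\langle\Omega,(h_+^{Nn}g_n^Mh_-^{Nn})^*\Omega\rangle\big|
=\sigma_{Nn}^2|\eta_n|^M+O(nq^n).
\]
The weight $M\nu+N(\rho+s_i\rho)$ lies in $\alpha_i^\perp$, where $w$ and $w''$ agree.
So it belongs to $S_\Bi$ for all $M$, and again $\nu\in\overline{C_\Bi}$.
\end{proof}

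\begin{corollary}\label{cor:bounded}
Let $X$ be a standard uniformly bounded Hilbert module with parameter $\theta$.
If every $b_i^*$ is power bounded on $X$, then $\sup_{\nu\in P}\|\theta(\nu)\|<\infty$.
\end{corollary}
\begin{proof}
All elements of $\CE$ are power bounded on $X$.
Let $\Bi$ be the chosen reduced word of the type of $X$, and let $(h_1,\dots,h_d)$ be a loop of weight $\nu$ for $\Bi$.
By \eqref{eq:loop} and Proposition \ref{prop:embed}, the element $h_1^n\cdots h_d^n$ acts on $Y$ as $\eta_n\theta(\nu)^n$.
Its norm is bounded in $n$, so $\theta(\nu)$ is power bounded.
By Proposition \ref{prop:loops}, $\theta(\nu)$ is power bounded for every $\nu\in P$.
It remains to apply this to the weights $\pm\varpi_i$.
\end{proof}

\section{Unitarizability}
\subsection{}
We first treat standard modules.

\begin{proposition}\label{prop:rigid}
Let $X$ be a uniformly bounded Hilbert module which is standard of type $w$.
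If its parameter satisfies $\sup_{\nu\in P}\|\theta(\nu)\|<\infty$, then $X$ is unitarizable.
\end{proposition}
\begin{proof}
Since $P$ is abelian, there is a Hilbert norm $|\cdot|$ on $Y$ for which $\theta$ is unitary, with $D^{-1}|y|\leq\|y\|\leq D|y|$ for some $D$ (see \cite{Da}, \cite{Di}).
We also write $|\cdot|$ for the norm of the unitary module $H_w\otimes Y$.
It is enough to show that the isomorphism $\iota$ of Proposition \ref{prop:embed} satisfies
\begin{equation}\label{eq:equiv}
(CD\|p\|)^{-1}|\xi|\leq\|\iota\xi\|\leq CD|\xi|\qquad(\xi\in\CF_w(\theta)),
\end{equation}
where $C=\|X\|_\cb$.
Indeed, $\iota$ then extends to an isomorphism $H_w\otimes Y\to X$.

Take one of the families \eqref{eq:families}.
For $\Bj$ of length $n$ put $y_\Bj=pL_\Bj\iota\xi\in Y$, so that $(p_0\otimes1)L_\Bj\xi=\Omega\otimes y_\Bj$.
In $L_\Bj^*(p_0\otimes1)L_\Bj$ the two factors coming from $\theta$ cancel.
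Hence
\begin{equation}\label{eq:Gn}
\sum_\Bj|y_\Bj|^2=\langle(G_n\otimes1)\xi,\xi\rangle\leq|\xi|^2,\qquad
\sum_\Bj L_\Bj^*y_\Bj=\iota(G_n\otimes1)\xi.
\end{equation}
The vectors $(G_n\otimes1)\xi$ lie in a fixed finite-dimensional subspace of $\CF_w(\theta)$, and they converge to $\xi$ by Lemma \ref{lem:absorb}.
So the two sums in \eqref{eq:Gn} converge to $|\xi|^2$ and to $\iota\xi$ respectively.

For the first family the $L_\Bj$ are the elements $c_{v,v_\rho^{\otimes n}}$, where $v$ runs through an orthonormal basis of $V(\rho)^{\otimes n}$.
The first inequality of \eqref{eq:rowcol} gives
\[
\sum_\Bj|y_\Bj|^2\leq D^2\|p\|^2C^2\|\iota\xi\|^2.
\]
For the second family the $L_\Bj^*$ are the elements $c_{v_{-\rho}^{\otimes n},v}$.
The second inequality of \eqref{eq:rowcol} gives
\[
\Big\|\sum_\Bj L_\Bj^*y_\Bj\Big\|^2\leq C^2D^2|\xi|^2.
\]
Letting $n\to\infty$ we obtain \eqref{eq:equiv}.
\end{proof}

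\subsection{}
Here is our main result.
The elements $b_i$ are those of \eqref{eq:bi}, for any choice of the weights $\omega_i$.

\begin{theorem}\label{thm:main}
For a Hilbert module $X$ over $\BC_q[K]$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $X$ is unitarizable.
\item[(b)] $X$ is uniformly bounded, and $b_i^*$ is power bounded on $X$ for every $i\in I$.
\end{itemize}
\end{theorem}
\begin{proof}
On a unitary module the $\Bu_V$ are unitary and the $b_i^*$ are contractions.
So (a) implies (b).

Assume (b), and take a chain $X_0\subset\dots\subset X_s$ as in Theorem \ref{thm:filtration}.
Each $X_j/X_{j-1}$ satisfies (b) too.
It is unitarizable by Corollary \ref{cor:bounded} and Proposition \ref{prop:rigid}.
Hence the $\Bu_V^{-1}$ are uniformly bounded on $(X_j/X_{j-1})\otimes V$.

With respect to the decomposition $X=\bigoplus_j(X_j\ominus X_{j-1})$, the operator $\Bu_V$ is a triangular $s\times s$ matrix.
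Its entries and the inverses of its diagonal entries are bounded independently of $V$.
Therefore $\sup_V\|\Bu_V^{-1}\|_{X\otimes V}<\infty$, and (a) follows from Proposition \ref{prop:BDS}.
\end{proof}

\begin{example}
Let $K=SU(N)$, and let $(u_{rs})$ be the matrix of the vector representation, with the weights in decreasing order.
Taking for $\omega_i$ the $i$-th of these weights, we get $b_i\doteq u_{i+1,i}$.
So a uniformly bounded module is unitarizable if and only if $u_{21}^*,u_{32}^*,\dots,u_{N,N-1}^*$ are power bounded on it.
\end{example}

\begin{remark}
In the language of \cite{BDS}, a completely bounded unital representation $\pi$ of $L^1(\widehat{K}_q)$ is similar to a $*$-representation if and only if $\pi^*:f\mapsto\pi(f^*)^*$ is completely bounded.
The powers of $b_i$ have norm at most one in $L^1(\widehat{K}_q)$.
So Theorem \ref{thm:main} shows in particular that boundedness of $\pi^*$ is already sufficient.
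\end{remark}

\section{Non-unitarizable modules}
\subsection{}
Let $i\in I$, and let $T$ be an invertible operator on a Hilbert space $Y$.
An element $f\in A_{\mu,\nu}$ kills $H_i$ unless $\nu-\mu=k\alpha_i$ for some $k\in\BZ$.
Letting it act as $f\otimes T^k$ in that case, and as zero otherwise, we make $H_i\otimes Y$ a Hilbert module $H_i^T$.

\begin{proposition}\label{prop:example}
If $\|T\|\leq1$ and the spectral radius of $T^{-1}$ is less than $q_i^{-1}$, then
\[
\|H_i^T\|_\cb\leq1+\sum_{k=1}^\infty q_i^k\,\|T^{-k}-T^{*k}\|<\infty.
\]
\end{proposition}
\begin{proof}
Decomposing $V$ under $U(i)$, we may assume that $K=SU(2)$, $q=q_i$, and that $V$ is irreducible of dimension $n+1$.
Let $(u_{rs})_{0\leq r,s\leq n}$ be its matrix, with the weights in decreasing order.
Let $\Bu_k$ be the operator on $H_i\otimes V$ obtained from it by keeping only the entries with $r-s=k$.
On $H_i^T\otimes V$ we have $\Bu_V=\sum_k\Bu_k\otimes T^k$.

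The norm of $\Bu_k$ is the largest norm of its entries.
By the standard identity $u_{rs}^*\doteq q^{s-r}u_{n-r,n-s}$ we get $\|\Bu_{-k}\|\leq q^k$ for $k\geq1$.
If $Z$ is a unitary operator, then $H_i^Z$ is a unitary module, so $\sum_k\Bu_k\otimes Z^k$ is unitary.
Take for $Z$ a unitary dilation of $T$ and compress to $Y$.
This yields
\[
\Big\|\sum_{k\geq0}\Bu_k\otimes T^k+\sum_{k\geq1}\Bu_{-k}\otimes T^{*k}\Big\|\leq1.
\]
The assertion now follows from the triangle inequality.
\end{proof}

\begin{remark}
These modules show that Theorem \ref{thm:main} is sharp.
On $H_i^T$ the element $b_j^*$ acts as zero for $j\neq i$, and $b_i^*\doteq b^n\otimes T^{-n}$ with $n=(\omega_i,\alpha_i^\vee)$.
Taking for $T$ a scalar with $q_i<T<1$, we see that the condition on $b_i^*$ cannot be dropped.
Next let $T$ be the inverse of the sum of the identity and the Volterra operator on $L^2(0,1)$.
It is a contraction with spectrum $\{1\}$, and $T\neq1$.
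So $T^{-1}$ is not power bounded, by \cite{SN}.
Thus $H_i^T$ is not unitarizable, although every $b_j^*$ has spectral radius at most one on it.
\end{remark}

\subsection{}
Let $w\in W$, with chosen reduced word $(i_1,\dots,i_l)$ and inversions $\beta_1,\dots,\beta_l$.
Let $\theta:P\to\BC^\times$ be a character, and define $\delta\in P_\BR$ by $|\theta(\nu)|=q^{(\nu,\delta)}$.
By a completion of $\CF_w(\theta)$ we mean here a Hilbert module containing it as a dense submodule.
Such a module is standard of type $w$ with parameter $\theta$, since the range of $p$ is the closure of $p\CF_w(\theta)=\BC\Omega$.

\begin{theorem}\label{thm:zonotope}
\begin{itemize}
\item[(i)] If $\delta\in\sum_k[0,1)\beta_k$, then $\CF_w(\theta)$ has a topologically irreducible uniformly bounded completion.
\item[(ii)] If $\CF_w(\theta)$ has a uniformly bounded completion, then $\delta\in\sum_k[0,1]\beta_k$.
\item[(iii)] A uniformly bounded completion of $\CF_w(\theta)$ is unitarizable if and only if $\delta=0$.
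\end{itemize}
\end{theorem}
\begin{proof}
(i) Twisting a module by a unitary character of $P$ multiplies $\Bu_V$ on the right by a unitary element of $\End(V)$.
So we may assume that $\theta(\nu)=q^{(\nu,\delta)}$.
Write $\delta=\sum_k\zeta_k\beta_k$ with $0\leq\zeta_k<1$, and put $\tau_k=q_{i_k}^{\zeta_k}$.
The module
\[
X=H_{i_1}^{\tau_1}\otimes\cdots\otimes H_{i_l}^{\tau_l}
\]
is uniformly bounded by Proposition \ref{prop:example}.

The computations for $\lambda\in P^+$ in the proof of Lemma \ref{lem:extremal} apply to $X$, for any positive $\tau_k$.
They show that $c_{u,v_\lambda}$ kills $X$ unless $\wt u\geq w\lambda$, and that $x_\lambda$ acts on $\CF_w[\gamma]$ as $\theta(\lambda)q^{(\lambda,\gamma)}$.
The action of $f^*$ on $X$ is adjoint to the action of $f$ on the module with parameters $\tau_k^{-1}$.
Hence $\CJ_wX=0$, and $z_w$ acts on $X$ exactly as on $H_w$.

By Proposition \ref{prop:embed} we have $A\Omega\cong\CF_w(\theta)$.
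Comparing the dimensions of the eigenspaces of $z_w$, we see that $A\Omega$ is the span of all the $e_\Bn$.
A non-zero closed submodule of $X$ contains an eigenvector of the compact self-adjoint operator $z_w$.
By Proposition \ref{prop:embed}(iii) it contains $\Omega$.
So $X$ is topologically irreducible.

(ii) For $\mu\in P$ the element $c_{w\mu,\mu}$ is power bounded.
By Lemma \ref{lem:vacuum}(i) it has an eigenvalue of absolute value $q^{(\mu,\delta)+\sum_k(\mu,\beta_k)_-}$.
Therefore $(\mu,\delta)\geq-\sum_k(\mu,\beta_k)_-$ for all $\mu\in P$, and hence for all $\mu\in P_\BR$.
The right side is the minimum of $(\mu,\cdot)$ on the compact convex set $\sum_k[0,1]\beta_k$.
So $\delta$ belongs to this set.

(iii) If $\delta=0$, apply Proposition \ref{prop:rigid}.
If the completion is unitarizable, then $x_\lambda$ and $x_\lambda^*$ are power bounded.
They have the eigenvalues $\theta(\lambda)$ and $\theta(\lambda)^{-1}$, so $\delta=0$.
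\end{proof}

\section{Comments}
\subsection{}
For $K=SU(2)$ the condition in Theorem \ref{thm:zonotope}(i) is also necessary.
To see this, let $w\neq1$, let $\tau=\theta(\varpi)$, and let $X$ be a completion of $\CF_w(\theta)$ with $\|X\|_\cb=C<\infty$.
The elements $f_r=(a^*)^r(-qb^*)^{n-r}$ $(0\leq r\leq n)$ occupy different positions in one column of the $n$-th tensor power of \eqref{eq:su2}.
We have
\[
a^rf_r\Omega=\sigma_r^2(-q/\tau)^{n-r}\Omega,
\]
and $\|a^r\|_X\leq C$.
So \eqref{eq:rowcol} gives $\sum_{r=0}^n\sigma_r^4|q/\tau|^{2(n-r)}\leq C^4$ for all $n$.
By \eqref{eq:sigma} this forces $|\tau|>q$.
Thus $\CF_w(\theta)$ has a uniformly bounded completion exactly when $q<|\tau|\leq1$.

\subsection{}
In higher rank, Theorem \ref{thm:zonotope} does not decide whether a uniformly bounded completion exists when $\delta$ lies on a face of $\sum_k[0,1]\beta_k$ which does not contain the origin.
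We do not know the answer in that case.
Theorem \ref{thm:main} does not depend on it.

\begin{thebibliography}{99}

\bibitem{Ba}
T. Banica,
Representations of compact quantum groups and subfactors,
J. Reine Angew. Math. {\bf 509} (1999), 167--198.

\bibitem{BT}
E. B\'edos, L. Tuset,
Amenability and co-amenability for locally compact quantum groups,
Internat. J. Math. {\bf 14} (2003), 865--884.

\bibitem{BDS}
M. Brannan, M. Daws, E. Samei,
Completely bounded representations of convolution algebras of locally compact quantum groups,
M\"unster J. Math. {\bf 6} (2013), 445--482; arXiv:1107.2094.

\bibitem{BS}
M. Brannan, E. Samei,
The similarity problem for Fourier algebras and corepresentations of group von Neumann algebras,
J. Funct. Anal. {\bf 259} (2010), 2073--2097.

\bibitem{BY}
M. Brannan, S.-G. Youn,
On the similarity problem for locally compact quantum groups,
J. Funct. Anal. {\bf 276} (2019), 1313--1337; arXiv:1709.08032.

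\bibitem{Da}
M. M. Day,
Means for the bounded functions and ergodicity of the bounded representations of semi-groups,
Trans. Amer. Math. Soc. {\bf 69} (1950), 276--291.

\bibitem{Di}
J. Dixmier,
Les moyennes invariantes dans les semi-groupes et leurs applications,
Acta Sci. Math. (Szeged) {\bf 12} (1950), 213--227.

\bibitem{J}
A. Joseph,
Quantum groups and their primitive ideals,
Springer-Verlag, Berlin, 1995.

\bibitem{KY}
F. Khosravi, S.-G. Youn,
Non-unitarizable representations of compact and discrete quantum groups,
arXiv:2608.27737.

\bibitem{KS}
L. I. Korogodski, Y. S. Soibelman,
Algebras of functions on quantum groups, Part I,
Math. Surveys Monogr. {\bf 56}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{L}
H. Lee,
Irreducible representations of $\mathcal{O}(SL_q(2,k))$,
arXiv:2612.29164.

\bibitem{LV}
H. Lee, C. Voigt,
On the complexification of $q$-deformations of compact semisimple Lie groups,
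arXiv:2610.23236.

\bibitem{NT}
S. Neshveyev, L. Tuset,
Quantized algebras of functions on homogeneous spaces with Poisson stabilizers,
Comm. Math. Phys. {\bf 312} (2012), 223--250.

\bibitem{S}
Y. S. Soibelman,
The algebra of functions on a compact quantum group, and its representations,
Leningrad Math. J. {\bf 2} (1991), 161--178.

\bibitem{SN}
B. Sz.-Nagy,
On uniformly bounded linear transformations in Hilbert space,
Acta Sci. Math. (Szeged) {\bf 11} (1947), 152--157.

\end{thebibliography}

\end{document}
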